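\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\tl}{t_{\lambda}}
\newcommand{\El}{E_{\lambda}}
\newcommand{\Rl}{R_{\lambda}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\parag}[1]{\paragraph{\textmd{\textit{#1}}}}

\title{A short proof of the derivative loss estimates for wave equations
with degenerate and oscillating propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ghisi, Gobbino and Reissig recently estimated the derivative loss for
abstract wave equations whose speed is a nondecreasing factor, possibly
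vanishing, times an oscillating factor. Their proof uses three energies, a
gluing argument, and an approximation of the monotone factor under which
thresholds and minimum values have to be shown to converge.

We deduce their four theorems from one inequality for a sum of two squares.
The monotone factor enters only as a decreasing weight on one of the squares,
so it is neither differentiated nor smoothed. The constants improve, and the
smallness constraint in the second-order theorem turns out to be unnecessary.

\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):}
Primary 35L80; Secondary 35L90, 35B45, 35B65.
\end{abstract}


\section{Introduction}

The subject of this note is the equation
\begin{equation}
    u''(t)+b(t)^2c(t)^2Au(t)=0,\qquad t\in[0,T],
    \label{eqn:abstract}
\end{equation}
with $A$ self-adjoint and nonnegative in a Hilbert space. For $A=-\Delta$ it
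is a wave equation with speed $bc$. The shape function $b$ is nonnegative and
nondecreasing, and is allowed to vanish. The factor $c$ stays between two
positive constants, and is allowed to oscillate. Either feature can make
solutions less regular than their data. Ghisi, Gobbino and Reissig~\cite{GGR}
quantified this \emph{derivative loss}, and our purpose is to give a short
proof of their estimates.

\parag{Reduction to scalar equations}

The spectral theorem turns \eqref{eqn:abstract} into the equations
\begin{equation}
    u''(t)+\lambda^2b(t)^2c(t)^2u(t)=0,\qquad\lambda\geq0,
    \label{eqn:ode}
\end{equation}
where $u$ is now real valued. What has to be estimated is
\[
    \El(t):=u'(t)^2+\lambda^2u(t)^2.
\]
An amplification of $\El$ by a factor $\lambda^{2\sigma}$ costs $\sigma$
space derivatives in the wave equation.

\parag{The nondegenerate case}

For $b\equiv1$ the basic device, due to Colombini, De~Giorgi and
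Spagnolo~\cite{CDGS}, is to build the energy with a regular approximation of
$c$. Tarama~\cite{Tarama} added a correction that exploits the second
derivative of the approximation. Ghisi and Gobbino~\cite{GG} organized these
methods as minimum problems, which balance the regularity of the
approximation against its distance from the coefficient, and studied the
constraints that the energy estimates impose on these problems.

\parag{The degenerate case}

Without monotonicity, a vanishing speed can cause an infinite loss even if it
is smooth~\cite{CJS}. For degeneracies with a prescribed structure we refer
to~\cite{Yagdjian}. Arbitrary monotone shape functions are treated
in~\cite{GGR}. There the loss is shown to be at most one derivative when
$c\equiv1$, and three further theorems bound the effect of $c$ through its
oscillation, its first derivative, and its second derivative.

The proof in~\cite{GGR}, the only one we know of, establishes separate
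estimates for a Kowalevskian, a hyperbolic and a Tarama-type energy. A gluing
result then recovers $\El$. Finally, since $b$ is differentiated along the
way, it has to be approximated by smooth functions, and the thresholds and
minimum values in the statements have to be passed to the limit.

\parag{Our results}

Theorems~\ref{thm:monotone} and~\ref{thm:osc} below contain the four theorems
of~\cite{GGR}, with the same hypotheses and better constants. In the
second-order estimate we also drop the requirement that
$|c'|\leq\lambda bc^2$ after the second splitting point. No result
of~\cite{GGR} is used in the proofs.

\parag{Overview of the technique}

We work throughout with
\begin{equation}
    F_p:=\lambda^2d\,u^2+\frac{(u'+pu)^2}{\beta^2d},
    \label{defn:F}
\end{equation}
where $d$ approximates $c$, the function $p$ is either $0$ or $d'/(2d)$, and
$\beta$ is $b$ truncated from below at a level that depends on $\lambda$.
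Since $\beta^{-2}$ decreases and multiplies a square, its variation can be
discarded, jumps included. This removes the approximation of $b$. Since the
first term does not degenerate, $F_0$ controls $\El$ on the whole of $[0,T]$.
This removes both the separate energy near the origin and the gluing result.
Each upper bound then amounts to a choice of $d$.

The ingredients of \eqref{defn:F} are known. Dividing $u'^2$ by a monotone
coefficient is Sonin's device (see~\cite[\S7.31]{Szego}). Lifting a
degenerate coefficient by a frequency-dependent amount goes back at least
to~\cite{CJS}. For $\beta\equiv1$ and $p=d'/(2d)$ we have Tarama's energy in
the form used in~\cite{CDS,CF}, which is also the form of the Ermakov--Lewis
invariant~\cite{Lewis}. The threshold $\tl$ and the choices of $d$ in
Section~\ref{sec:proofs} come from~\cite{GGR}. Our contribution is the
combination \eqref{defn:F}, together with the rule for switching $p$ on and
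off that eliminates the constraint on $c'$.

\parag{Structure of the paper}

Section~\ref{sec:statements} contains the statements and their comparison
with~\cite{GGR}. Section~\ref{sec:energy} proves one general estimate, and
Section~\ref{sec:proofs} specializes it.


\section{Statements and examples}\label{sec:statements}

We fix $T>0$ and $0<\nu_1\leq\nu_2$, and we write $\kappa:=\nu_2/\nu_1$.
Throughout, $b:[0,T]\to[0,+\infty)$ is nondecreasing and
$c:[0,T]\to[\nu_1,\nu_2]$ is measurable. A solution of \eqref{eqn:ode} is a
$C^1$ function, with absolutely continuous derivative, that satisfies the
equation almost everywhere. For $\lambda\geq0$ we set
\[
    \tl:=\sup\{t\in[0,T]:\nu_2\lambda tb(t)\leq1\},
\]
which is positive because $b$ is bounded. All upper bounds are multiples of
\[
    \Rl:=\kappa^2e^{\kappa}\max\{1,\nu_2^2b(T)^2\}
    \left[(1+\lambda^2\tl^2)\,u'(0)^2+\lambda^2u(0)^2\right].
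\]

\subsection{The case without oscillations}

\begin{thm}[Monotone speed]\label{thm:monotone}
Suppose that $c\equiv1$ and $\nu_1=\nu_2=1$, and let $\lambda\geq0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{(Upper bound).} All solutions of \eqref{eqn:ode} satisfy
$\El(t)\leq\Rl$ in $[0,T]$.

\item \emph{(Optimality).} If $C$ and $D$ are constants such that
$\El(t)\leq Cu'(0)^2+D\lambda^2u(0)^2$ for all solutions and all
$t\in[0,T]$, then $C\geq\frac49\lambda^2\tl^2$.
\end{enumerate}
\end{thm}

\subsection{The case with oscillations}

We measure the oscillations of $c$ by
\[
    \omega(\sigma):=\sup_{|t-\tau|\leq\sigma}|c(t)-c(\tau)|,
    \qquad
    \osc(c,(0,s]):=\sup_{t,\tau\in(0,s]}|c(t)-c(\tau)|,
\]
where $t$ and $\tau$ always lie in $[0,T]$. For $\tl\leq s\leq a\leq T$ we
set
\begin{align*}
    \psi_\lambda(s,a):={}&
    2\kappa\lambda\osc(c,(0,s])\int_{\tl}^s b\,dt
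    +\frac1{\nu_1}\int_s^a|c'|\,dt\\
    &+\frac1\lambda\int_a^T\frac1b
    \left(\frac{|c''|}{c^2}+\frac{c'^2}{c^3}\right)dt.
\end{align*}
The last term is omitted when $a=T$, so that $\psi_\lambda(s,T)$ involves
only one derivative of $c$.

\begin{thm}[$C^0$-, $C^1$- and $C^2$-theory]\label{thm:osc}
The following bounds hold for all solutions of \eqref{eqn:ode} and all
$t\in[0,T]$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{(Order zero).} If $\lambda>0$, then
\[
    \El(t)\leq e^{\Phi_0}\Rl,\qquad
    \Phi_0:=\lambda\,\omega(1/\lambda)
    \left(\frac{T}{\nu_1}+2\kappa\int_0^Tb\,dt\right).
\]

\item \emph{(Order one).} If $c\in C^1((0,T])$ and $\lambda\geq0$, then
\[
    \El(t)\leq e^{\Phi_1}\Rl,\qquad
    \Phi_1:=\inf_{\tl\leq s\leq T}\psi_\lambda(s,T).
\]

\item \emph{(Order two).} If $c\in C^2((0,T])$ and $\lambda>0$, then
\[
    \El(t)\leq 4e^{\Phi_2}\Rl,\qquad
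    \Phi_2:=\inf_{\tl\leq s\leq a\leq T}\psi_\lambda(s,a).
\]
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with the original statements]
Theorem~\ref{thm:monotone} implies \cite[Theorem~2.1]{GGR}, where the
constants are $3e(1+b(T)^2)$ and $1/16$. The three parts of
Theorem~\ref{thm:osc} become \cite[Theorems~2.7, 2.11 and~2.17]{GGR} after
the following changes, each of which can only weaken the conclusion.
\begin{itemize}
\item The prefactors $1$, $1$, $4$ become $3$, $3$, $15\kappa$, and the
maximum in $\Rl$ becomes the sum $1+\nu_2^2b(T)^2$.

\item The term $T/\nu_1$ in $\Phi_0$ and the second term of $\psi_\lambda$
are doubled, and the third term of $\psi_\lambda$ is tripled.

\item In $\Phi_2$ the point $a$ is restricted to $[A_\lambda,T]$. Here
$A_\lambda$ is the supremum of the times in $[\tl,T]$ at which
$|c'|>\lambda bc^2$, and $A_\lambda=\tl$ if there are none.
\end{itemize}
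In particular, the upper bounds for the exponents in
\cite[Corollaries~2.14 and~2.19]{GGR} apply also to our $\Phi_1$ and
$\Phi_2$.
\end{rmk}

Without the restriction on $a$, competitors are easier to find. We illustrate
this on the assumptions of \cite[Corollary~2.19]{GGR}.

\begin{ex}[Logarithmic growth at second order]
Suppose that $b>0$ in $(0,T]$, that $B(t):=\int_0^tb$ satisfies $B(T)\leq1$,
and that $c\in C^2((0,T])$ satisfies
\[
    \max\{c'^2,|c''|\}\leq M^2\,\frac{b^2\log^2B}{B^2}.
\]
For large $\lambda\geq e$, define $\tau$ by $B(\tau)=(\log\lambda)/\lambda$,
and take $s=a=\max\{\tau,\tl\}$. Then $\lambda\int_{\tl}^sb\leq\log\lambda$.
Moreover $|\log B|\leq\log\lambda$ in $[a,T]$, and
$\int_a^Tb/B^2\leq\lambda/\log\lambda$. Hence
\[
    \Phi_2\leq
    \left[2\kappa(\nu_2-\nu_1)+\frac{M^2(\nu_1+1)}{\nu_1^3}\right]\log\lambda,
\]
and the oscillations cost finitely many derivatives.
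\end{ex}


\section{General energy estimates}\label{sec:energy}

We differentiate an energy only once, in the following lemma.

\begin{lemma}[Weighted sum of squares]\label{lemma:F}
Let $u''+qu=0$ in $[t_1,t_2]$, with $q$ integrable, and let $\lambda>0$. On
this interval, let $\beta>0$ be nondecreasing, and let $d>0$ and $p$ be
absolutely continuous. Define $F_p$ by \eqref{defn:F}, and set
\[
    g_p:=\left|2p-\frac{d'}{d}\right|
    +\frac{|p'-p^2+\lambda^2\beta^2d^2-q|}{\lambda\beta d}.
\]
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We have $F_p(t_2)\leq F_p(t_1)\exp\bigl(\int_{t_1}^{t_2}g_p\bigr)$.

\item At any time when $|p|\leq\lambda\beta d/2$, we have $F_p\leq2F_0$ and
$F_0\leq2F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $z:=u'+pu$, $X:=\lambda^2du^2$ and $Y:=z^2/d$, so that
$F_p=X+Y/\beta^2$. The functions $X$ and $Y$ are absolutely continuous. From
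$u'=z-pu$ and $z'=pz+(p'-p^2-q)u$ we get, almost everywhere,
\[
    X'+\frac{Y'}{\beta^2}
    =\left(2p-\frac{d'}{d}\right)\left(\frac{Y}{\beta^2}-X\right)
    +\frac{p'-p^2+\lambda^2\beta^2d^2-q}{\lambda\beta d}
    \cdot\frac{2\lambda uz}{\beta}.
\]
This is at most $g_pF_p$, because $|Y/\beta^2-X|$ and $2\lambda|uz|/\beta$
are both at most $F_p$. Riemann--Stieltjes integration by parts now gives,
for $t\in[t_1,t_2]$,
\[
    F_p(t)-F_p(t_1)
    =\int_{t_1}^t\left(X'+\frac{Y'}{\beta^2}\right)d\tau
    +\int_{t_1}^tY\,\mathrm{d}(\beta^{-2})
    \leq\int_{t_1}^tg_pF_p\,d\tau,
\]
since $Y\geq0$ and $\beta^{-2}$ is nonincreasing. As $F_p$ is bounded and
$g_p$ is integrable, Gronwall's lemma yields~(i).

For (ii), set $x:=\lambda\sqrt d\,u$, $y:=u'/(\beta\sqrt d)$ and
$\sigma:=p/(\lambda\beta d)$. If $|\sigma|\leq1/2$, then
\[
    F_p=x^2+(y+\sigma x)^2\leq(1+|\sigma|+\sigma^2)(x^2+y^2)\leq2F_0.
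\]
Replacing $(y,\sigma)$ with $(y+\sigma x,-\sigma)$ gives $F_0\leq2F_p$.
\end{proof}

We now choose $\beta$ and $p$, and leave $d$ free.

\begin{prop}[Estimate with an arbitrary approximation]\label{prop:general}
Let $\lambda>0$ and $a\in[\tl,T]$, and let $d:[0,T]\to[\nu_1,\nu_2]$ be
absolutely continuous. If $a<T$, suppose that the restriction of $d$ to
$[a,T]$ is of class $C^2$. Set
\[
    \Psi(d,a):=2\kappa\lambda\int_{\tl}^Tb\,|d-c|\,dt
    +\int_0^a\frac{|d'|}{d}\,dt
    +\frac1\lambda\int_a^T\frac1b
    \left(\frac{|d''|}{d^2}+\frac{d'^2}{d^3}\right)dt.
\]
Then all solutions of \eqref{eqn:ode} satisfy
$\El(t)\leq4e^{\Psi(d,a)}\Rl$ in $[0,T]$. If $a=T$, the factor $4$ can be
omitted.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lemma:F} with $q:=\lambda^2b^2c^2$.

\parag{The weight}

Let $\mu:=1/(\nu_2\lambda\tl)$. We have $\nu_2\lambda\tau b(\tau)\leq1$ for
$\tau<\tl$, and the opposite inequality for $\tau>\tl$. Letting
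$\tau\to\tl$ from either side, and using the monotonicity of $b$, we find
\begin{equation}
    b\leq\mu\quad\text{in }[0,\tl),
    \qquad\qquad
    b\geq\mu\quad\text{in }(\tl,T].
    \label{est:b}
\end{equation}
With the convention $b(T^+):=b(T)$, we define
\[
    \delta:=\frac{1}{\nu_2\sqrt{1+\lambda^2\tl^2}}\leq\mu,
    \qquad\qquad
    \beta(t):=\max\{\delta,b(t^+)\}.
\]
By \eqref{est:b}, we have $b\leq\beta\leq\mu$ in $[0,\tl)$, and $\beta=b$
almost everywhere in $(\tl,T)$. Consider the functions
\[
    \rho:=\frac{\lambda|\beta^2d^2-b^2c^2|}{\beta d},
    \qquad
    h:=\begin{cases}
    |d'|/d & \text{in }(0,a),\\[1ex]
    \dfrac{1}{\lambda\beta}
    \left(\dfrac{|d''|}{d^2}+\dfrac{d'^2}{d^3}\right) & \text{in }(a,T).
    \end{cases}
\]
In $(0,\tl)$ both $\beta^2d^2$ and $b^2c^2$ lie in $[0,\nu_2^2\beta^2]$, so
that $\rho\leq\lambda\mu\nu_2^2/\nu_1=\kappa/\tl$. Almost everywhere in
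$(\tl,T)$ we have $\rho\leq2\kappa\lambda b|d-c|$. Therefore
\begin{equation}
    \int_0^T(\rho+h)\,dt\leq\kappa+\Psi(d,a).
    \label{est:errors}
\end{equation}

\parag{Growth of the energy}

Fix $t\in[0,T]$. We show that
\begin{equation}
    F_0(t)\leq4F_0(0)\exp\left(\int_0^t(\rho+h)\,d\tau\right).
    \label{est:growth}
\end{equation}
Let $G$ be the set of times in $[a,t]$ at which $|d'|\leq\lambda\beta d^2$,
with $G:=\emptyset$ if $t\leq a$. This set is compact, because $\beta$ is
nondecreasing and right-continuous, hence upper semicontinuous. In
$(a,t)\setminus G$ we have $|d'|/d\leq d'^2/(\lambda\beta d^3)\leq h$, and
so
\[
    g_0=\rho+|d'|/d\leq\rho+h
    \qquad\text{almost everywhere in }(0,t)\setminus G.
\]
If $G$ is empty, which is always so when $a=T$, then Lemma~\ref{lemma:F}(i)
with $p=0$ gives \eqref{est:growth} without the factor $4$.

Otherwise, let $t_1:=\min G$ and $t_2:=\max G$. In $[t_1,t_2]$ we take
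$p:=d'/(2d)$, for which
\[
    g_p\leq\rho+\frac{|p'-p^2|}{\lambda\beta d}
    =\rho+\frac1{\lambda\beta}
    \left|\frac{d''}{2d^2}-\frac{3d'^2}{4d^3}\right|
    \leq\rho+h.
\]
We apply Lemma~\ref{lemma:F}(i) to $F_0$ in $[0,t_1]$, to $F_p$ in
$[t_1,t_2]$, and to $F_0$ in $[t_2,t]$. Since $t_1,t_2\in G$, each of the two
switches costs at most a factor $2$ by Lemma~\ref{lemma:F}(ii). This proves
\eqref{est:growth}.

\parag{Conclusion}

Let $N:=\max\{1,\nu_2^2b(T)^2\}$. From $\nu_2^2\beta^2\leq N$ we see that
$\beta^2d$ and $1/d$ are both at most $N/\nu_1$. Together with
$\beta(0)\geq\delta$, this gives
\[
    \El(t)\leq\frac{N}{\nu_1}F_0(t),
    \qquad
    F_0(0)\leq\frac{\nu_2^2}{\nu_1}
    \left[(1+\lambda^2\tl^2)\,u'(0)^2+\lambda^2u(0)^2\right].
\]
These two inequalities, \eqref{est:errors} and \eqref{est:growth} complete
the proof.
\end{proof}


\section{Proofs of the main results}\label{sec:proofs}

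For $\lambda=0$ the derivative $u'$ is constant and $\tl=T$, so the relevant
statements are immediate. We assume that $\lambda>0$.

\subsection{Proof of Theorem~\ref{thm:monotone}}

\parag{Upper bound}

Apply Proposition~\ref{prop:general} with $d\equiv1$ and $a=T$, for which
$\Psi(d,a)=0$.

\parag{Optimality}

Take $u(0)=0$ and $u'(0)=1$, and let $m$ be the maximum of $|u|$ in
$[0,\tl]$. By \eqref{est:b} we have $\lambda b\leq1/\tl$ in $[0,\tl)$.
Taylor's formula then gives
\[
    \tl=u(\tl)+\int_0^{\tl}(\tl-\tau)\lambda^2b(\tau)^2u(\tau)\,d\tau
    \leq m+\frac m2.
\]
Hence $C\geq\lambda^2m^2\geq\frac49\lambda^2\tl^2$.\qed

\subsection{Proof of Theorem~\ref{thm:osc}}

\parag{Order zero}

Extend $c$ by the constant $c(T)$ after $T$, which does not change $\omega$,
and set
\[
    d(t):=\lambda\int_t^{t+1/\lambda}c(\tau)\,d\tau.
\]
This function is Lipschitz with values in $[\nu_1,\nu_2]$. It satisfies
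$|d-c|\leq\omega(1/\lambda)$ and, almost everywhere,
$|d'|\leq\lambda\omega(1/\lambda)$. Thus $\Psi(d,T)\leq\Phi_0$, and
Proposition~\ref{prop:general} gives~(i).

\parag{Orders one and two}

Given $\tl\leq s\leq a\leq T$, with $a=T$ in case (ii), set
\[
    d(t):=c(\max\{t,s\}).
\]
Since $s>0$, this function is admissible in Proposition~\ref{prop:general}.
In $(0,s)$ we have $d'=0$ and $|d-c|\leq\osc(c,(0,s])$, while $d=c$ in
$[s,T]$. Thus $\Psi(d,a)\leq\psi_\lambda(s,a)$. Taking the infimum over $s$
gives~(ii), and taking it over $s$ and $a$ gives~(iii).\qed


\begin{thebibliography}{99}

\bibitem{CDGS}
\textsc{F.~Colombini}, \textsc{E.~De~Giorgi}, \textsc{S.~Spagnolo}.
Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent
que du temps.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{6} (1979), 511--559.

\bibitem{CDS}
\textsc{F.~Colombini}, \textsc{D.~Del~Santo}.
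A note on hyperbolic operators with log-Zygmund coefficients.
\emph{J. Math. Sci. Univ. Tokyo} \textbf{16} (2009), 95--111.

\bibitem{CF}
\textsc{F.~Colombini}, \textsc{F.~Fanelli}.
A note on non-homogeneous hyperbolic operators with low-regularity
coefficients. arXiv:1305.1133.

\bibitem{CJS}
\textsc{F.~Colombini}, \textsc{E.~Jannelli}, \textsc{S.~Spagnolo}.
Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly
hyperbolic equation with coefficients depending on time.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{10} (1983), 291--312.

\bibitem{GG}
\textsc{M.~Ghisi}, \textsc{M.~Gobbino}.
Fifty years of wave equations with time-dependent propagation speeds:
A variational perspective and new frontiers. arXiv:2608.24286 (2026).

\bibitem{GGR}
\textsc{M.~Ghisi}, \textsc{M.~Gobbino}, \textsc{M.~Reissig}.
On the derivative loss for a class of abstract evolution equations with time
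dependent oscillating coefficients vanishing at initial time.
arXiv:2610.02915 (2026).

\bibitem{Lewis}
\textsc{H.~R. Lewis}.
Classical and quantum systems with time-dependent harmonic-oscillator-type
Hamiltonians.
\emph{Phys. Rev. Lett.} \textbf{18} (1967), 510--512.

\bibitem{Szego}
\textsc{G.~Szeg\H{o}}.
\emph{Orthogonal Polynomials}, fourth edition.
American Mathematical Society, Providence, 1975.

\bibitem{Tarama}
\textsc{S.~Tarama}.
Energy estimate for wave equations with coefficients in some Besov type
class.
\emph{Electron. J. Differential Equations} (2007), No.~85, 1--12.

\bibitem{Yagdjian}
\textsc{K.~Yagdjian}.
\emph{The Cauchy Problem for Hyperbolic Operators: Multiple Characteristics.
Micro-Local Approach}. Akademie-Verlag, Berlin, 1997.

\end{thebibliography}

\end{document}
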